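\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\head}[1]{\paragraph{\textmd{\emph{#1}}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmbibl}{Theorem}
\renewcommand{\thethmbibl}{\Alph{thmbibl}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{Quasilinear hyperbolic equations with strong damping:
a maximum principle and global regularity in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
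We study wave equations whose propagation speed depends pointwise on the
solution and on its first derivatives, in the presence of the damping term
$2\delta(-\Delta)^{\sigma}u_t$.

For $1/2<\sigma<1$ we prove that smooth data of any size produce global smooth
solutions, in every space dimension, provided that the speed stays between two
positive constants. The same holds for $\sigma=1/2$ when $\delta$ is large, and
for anisotropic equations under an explicit pinching condition.

The proof rests on a H\"older estimate for the linear equation with a
coefficient $c(t,x)$ that has no regularity at all. Every exponent below
$\inf c/\sup c$ is allowed, and the Laplacian may be replaced by any generator
of a contraction semigroup in the uniform norm. The estimate comes from a
maximum principle that appears after a nonlocal change of unknown.

In dimension at least two, blow-up examples show that the exponent $1/2$ cannot
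be lowered, and that some restriction on $\delta$ at $\sigma=1/2$ and some
restriction on the anisotropy are necessary.

\medskip
\noindent{\bf Mathematics Subject Classification 2020:}
35L72, 35B65, 35B50, 35R11, 35B44.
\end{abstract}

\section{Introduction}

Let $M$ be either $\R^n$ or the flat torus $\T^n$, with $n\ge1$, and let
$A=-\Delta$. For a function $u(t,x)$ with values in $\R^d$ we write
$\D u=(u,u_t,\nabla u)$, and for a symmetric $n\times n$ matrix $c$ we write
$c:D^2u=\sum_{i,j}c^{ij}\partial_{ij}u$. The subject of this paper is the
quasilinear equation
\begin{equation}\label{eq:ql}
u_{tt}+2\delta A^{\sigma}u_t=a(t,x,\D u):D^2u+f(t,x,\D u),
\end{equation}
with
\begin{equation}\label{eq:data}
u(0)=u_0,\qquad u_t(0)=u_1.
\end{equation}
Two model cases are the local version of the Kirchhoff equation and the wave
equation with a nonlinear pressure law,
\begin{align}
u_{tt}+2\delta A^{\sigma}u_t&=g(|\nabla u|^2)\,\Delta u,\label{eq:m1}\\
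\rho_{tt}+2\delta A^{\sigma}\rho_t&=\Delta P(\rho).\label{eq:m2}
\end{align}
We ask how strong the damping has to be in order that all smooth solutions
remain smooth forever.

\head{Speeds that depend only on time}
Ghisi and Gobbino \cite{GG1} studied $u''+2\delta A^{\sigma}u'+c(t)Au=0$ in a
Hilbert space and found a threshold at $\sigma=1/2$. If $\sigma>1/2$, or if
$\sigma=1/2$ and $4\delta^2\ge\sup c$, every bounded measurable $c\ge0$ gives a
well-posed problem in the energy space. If $\sigma<1/2$, the derivative loss of
Colombini, De Giorgi and Spagnolo \cite{CDGS} can occur. In \cite{GG2} they
deduced global existence for Kirchhoff equations with $\sigma>1/2$, where the
speed is a function of $\int|\nabla u|^2$ and hence does not depend on $x$.

The introduction of \cite{GG1} proposes a program whose next step is a
coefficient depending on time and space, and whose last step is a local
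nonlinearity. Here the reduction to ordinary differential equations is lost. So
is the usefulness of low order energy estimates, which in high dimension give
no pointwise control of the coefficient.

\head{Local nonlinearities}
Without damping, smooth solutions break down already for $n=1$ \cite{Lax}. For
$\sigma=1$ there is a large data theory, which begins with \cite{GMM} in one
dimension and continues with \cite{Pe,KPS} in higher dimension. As explained in
the survey part of \cite{KZ}, classical solutions are obtained by integrating
the equation once in time and viewing it as a perturbed heat equation. This
works because the damping has the same order as the elastic term.

For $\sigma<1$ the nonlinear term has higher order than the damping. The
large data results that we know concern semilinear equations (for instance
\cite{SZ}) or weak solutions (for instance \cite{DZ}). We know of no large data
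regularity theorem for \eqref{eq:ql} with $\sigma<1$ and $n\ge2$.

\head{Speeds that depend on time, space and the solution}
We show that the threshold of \cite{GG1} also governs local nonlinearities.
\begin{itemize}
\item For $1/2<\sigma<1$, and for $\sigma=1/2$ with $\delta$ large, solutions
of $u''+2\delta A^{\sigma}u'+c(t,x)Au=f$ satisfy a H\"older estimate that
depends on $c$ only through its bounds $0<\mu_1\le c\le\mu_2$
(Theorem~\ref{thm:lin}). This is an estimate of Krylov--Safonov type for an
equation of second order in time.

\item In the same range, \eqref{eq:ql} has global smooth solutions for all
smooth data, in every dimension, if $a$ is scalar and lies between two positive
constants. It is enough that $a$ satisfies the pinching condition
\eqref{hp:pinch} (Theorem~\ref{thm:glob}). This covers \eqref{eq:m1} and
\eqref{eq:m2}.

\item For $n\ge2$, blow-up can occur with scalar $a$ if $\sigma<1/2$, or if
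$\sigma=1/2$ and $\delta$ is small. With a general uniformly elliptic $a$ it can
occur for every $\sigma\in(1/2,1)$ (Theorem~\ref{thm:cex}).
\end{itemize}

\head{Overview of the technique}
We write the solution as a convolution $u=G*z$, where $G(t)$ is an explicit
function of $A$. The kernel $G$ does not depend on $c$. It is chosen in such a
way that, for \emph{every} admissible value of $c$, the equation compares
$z(t,x)$ with a weighted average of past values of $z$. Hence $z$ is bounded,
and the smoothing properties of $G$ give the H\"older estimate. For functions
localized in frequency the same argument gives a Schauder estimate, and this is
enough to continue smooth solutions.

Several ingredients have a history. The combination $u'+2\delta A^{\sigma}u$ is
a variant of the one in the energies of \cite{GG1}. H\"older estimates for
nonlocal equations of first order in time, with measurable coefficients, are
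proved in \cite{Si,CLD} by iteration of oscillation lemmas. The equation for
$z$ is a master equation in the sense of \cite{CS}, related to the fractional
powers of parabolic operators studied in \cite{ST}. A maximum principle for
frequency localized functions was used in \cite{WZ}, and \eqref{hp:pinch}
resembles the classical conditions of Cordes and Landis. The new point is the
change of unknown, which turns the damped wave operator into a master operator
for all values of $c$ at once.

\head{Open problems}
We do not treat speeds that vanish or are unbounded, and we do not find the
best constant at $\sigma=1/2$. Equations in divergence form that violate
\eqref{hp:pinch} also remain open. In our counterexamples $a$ depends
explicitly on $(t,x)$ and there is a regular forcing term, so they settle the
threshold for the class \eqref{eq:ql}, but not for each individual model.

\head{Structure of the paper}
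Section~\ref{sec:not} fixes the setting and recalls the local theory. The
results are stated in section~\ref{sec:main}, and section~\ref{sec:heur}
explains the choice of $G$. The estimates and global regularity are proved in
section~\ref{sec:proofs}, and the counterexamples are built in
section~\ref{sec:cex}.

\section{Notation and previous results}\label{sec:not}

We set $s:=1-\sigma$. Except in Theorems~\ref{thm:loc} and~\ref{thm:cex} we
assume $1/2\le\sigma<1$, so that $0<s\le1/2$.

\head{Functional spaces}
Let $0<\mu_1\le\mu_2$. The linear theory is developed in two settings. In both,
$\|\cdot\|$ denotes the uniform norm or the corresponding operator norm.
\begin{itemize}
\item \emph{Scalar setting}. The space $X$ is a closed subspace of the bounded
real functions on a set $\Omega$, and $-A$ generates a strongly continuous
semigroup of contractions on $X$. We put $Y=D(A)$. A number $c$ is
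\emph{admissible} if $\mu_1\le c\le\mu_2$, and then $L_c:=cA$.

\item \emph{Matrix setting}. Here $\Omega=\R^n$, $X$ is the space of bounded
uniformly continuous functions, $A=-\Delta$, and $Y$ consists of the functions
whose derivatives up to order two are in $X$. A symmetric matrix $c$ is
\emph{admissible} if
\begin{equation}\label{hp:pinch}
c\le\mu_2I,\qquad (n+2s)\,c-(\tr c)\,I\ge2s\mu_1I,
\end{equation}
and then $L_c:=-c:D^2$.
\end{itemize}
Condition \eqref{hp:pinch} implies $c\ge\mu_1I$. For a multiple $c=c_0I$ of the
identity it says exactly that $\mu_1\le c_0\le\mu_2$.

For $\alpha\in(0,1)$ we use the norm
\begin{multline*}
\|u\|_{\alpha,T}:=\sup_{0\le t\le T}\left(\|u(t)\|+\|A^{\sigma+s\alpha}u(t)\|
+\|A^{\sigma\alpha}u'(t)\|\right)\\
+\|u'\|_{C^{\alpha}([0,T];X)}+\|A^{\sigma}u\|_{C^{\alpha}([0,T];X)},
\end{multline*}
and we write $\|f\|_{\infty}$ for the supremum of $|f|$ in time and space.

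\head{Functions of $A$}
Let $\omega_0$ be the midpoint of $(\pi/2,\pi/(2\sigma))$, and let
$\Sigma=\{\zeta\ne0:|\arg\zeta|\le\omega_0\}$. On $\Sigma$ the real parts of
$\zeta^{\sigma}$ and $\zeta^s$ are comparable with their moduli. If $F$ is
holomorphic near $\Sigma$ and is bounded there by powers of $|\zeta|$, its
\emph{kernel} is
\[
\check F(r):=\frac1{2\pi i}\int e^{r\zeta}F(\zeta)\,d\zeta\qquad(r>0),
\]
where the path is the boundary of $\Sigma\cap\{|\zeta|\ge1/r\}$, run upwards.
Direct estimation and Hankel's formula give, for real $\nu$,
\begin{equation}\label{eq:ker}
|F|\le|\zeta|^{\nu}\ \text{on }\Sigma\ \Longrightarrow\
|\check F(r)|\le C_{\nu}r^{-1-\nu},\qquad
(\zeta^{\nu})^{\vee}=\frac{r^{-1-\nu}}{\Gamma(-\nu)}.
\end{equation}
In particular constants have zero kernel. Moreover
$(\zeta F)^{\vee}=\partial_r\check F$ and $(F')^{\vee}=-r\check F$.

We call $F$ \emph{tame} if $F=F(0)+O(|\zeta|^{\nu})$ at the origin and
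$F=O(|\zeta|^{-\nu})$ at infinity, for some $\nu>0$. Then $\check F$ is
integrable, $F$ is its Laplace transform, and
$F(A):=\int_0^{\infty}\check F(r)e^{-rA}\,dr$ agrees with the holomorphic
functional calculus \cite[Chapter~3]{Ha}. Thus $\|F(A)\|\le\|\check F\|_{L^1}$,
a quantity that is invariant under dilations of $\zeta$. It equals $F(0)$ if
$\check F\ge0$. Taking $\partial\Sigma$ as the path, we also find
\begin{equation}\label{eq:calc}
\|F(A)\|\le C\int_{\partial\Sigma}|F(\zeta)|\,\frac{|d\zeta|}{|\zeta|}
\qquad\text{if }F(0)=0.
\end{equation}

\head{Previous results}
Let $H^{\infty}=\bigcap_kH^k(M)$. We call $a(t,x,p)$ and $f(t,x,p)$
\emph{regular} if, on every set $[0,T]\times M\times\{|p|\le R\}$, all their
derivatives in $(x,p)$, including those of order zero, are bounded and Lipschitz
continuous in $t$, and if $t\mapsto f(t,\cdot,0)$ is continuous with values in
$H^{\infty}$.

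\begin{thmbibl}[Local theory]\label{thm:loc}
Let $0\le\sigma\le1$ and $\delta\ge0$. Let $a$ and $f$ be regular, with $a$
symmetric and uniformly positive definite. For all $u_0,u_1\in H^{\infty}$,
problem \eqref{eq:ql}--\eqref{eq:data} has a unique maximal solution
$u\in C^2([0,T^*);H^{\infty})$. If $T^*<\infty$, then $u$ or one of its
space-time derivatives of order at most two is unbounded in $[0,T^*)\times M$.
\end{thmbibl}

This is the classical result of the energy method \cite[\S6.4]{Ho}, and the
damping does not affect its proof. Indeed, let
\[
E_k=\sum_{|j|\le k}\int_M\left(|\partial_x^ju|^2+|\partial_x^ju_t|^2
+a\nabla\partial_x^ju\cdot\nabla\partial_x^ju\right)dx.
\]
The damping commutes with $\partial_x^j$ and adds a nonpositive term to $E_k'$.
Hence Moser's inequalities give $E_k'\le C(1+E_k)$, where $C$ depends on $u$
only through the uniform norms of its derivatives of order at most two. For
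$k>n/2+2$ these norms are controlled by $E_k$, using the equation for $u_{tt}$.
The usual iteration is therefore bounded in $E_k$ and contracts in $E_0$.

\section{Main results}\label{sec:main}

\subsection{H\"older estimates for the linear equation}

The first result plays the role that \cite[Theorem~3.1]{GG1} has for
coefficients depending only on time.

\begin{thm}[Rough coefficients]\label{thm:lin}
Let $0<\alpha<\mu_1/\mu_2$. In either setting there is a constant $\Lambda$ with
the following property. Suppose that
\begin{itemize}
\item the damping satisfies
\begin{equation}\label{hp:damp}
1/2<\sigma<1\ \text{and}\ \delta>0,\qquad\text{or}\qquad
\sigma=1/2\ \text{and}\ \delta\ge\Lambda\sqrt{\mu_2},
\end{equation}
\item $c$ is any function on $[0,T]\times\Omega$ with admissible values,
\item $u\in C^2([0,T];X)\cap C^1([0,T];Y)$ satisfies, at every point $(t,x)$,
\begin{equation}\label{eq:lin}
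u''+2\delta A^{\sigma}u'+L_{c(t,x)}u=f.
\end{equation}
\end{itemize}
Then
\begin{equation}\label{th:lin}
\|u\|_{\alpha,T}\le C\left(\|u(0)\|_Y+\|u'(0)\|_Y+\|f\|_{\infty}\right).
\end{equation}
In the scalar setting $\Lambda$ depends only on $\alpha$ and $\mu_1/\mu_2$, and
$C$ depends only on $\alpha,\sigma,\delta,\mu_1,\mu_2$ and an upper bound for
$T$. In the matrix setting both depend also on $n$.
\end{thm}

\begin{rmk}
In the scalar setting the constants do not depend on $A$. The estimate applies
with the same constants to the Laplacian in any dimension, to the Dirichlet and
Neumann Laplacians in smooth bounded domains, and to the Laplace--Beltrami
operator of any closed manifold. Since $2(\sigma+s\alpha)\ge1+\alpha$, in these
cases it controls the H\"older norm of $\nabla u$.
\end{rmk}

\subsection{Global regularity for large data}

\begin{thm}[Global regularity]\label{thm:glob}
Let $n\ge1$ and $d\ge1$. Suppose that
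\begin{itemize}
\item $a$ and $f$ are regular, and all values of $a$ satisfy \eqref{hp:pinch},
\item for every $T$ there is $C_T$ such that $|f(t,x,p)|\le C_T(1+|p|)$ for
$t\le T$,
\item \eqref{hp:damp} holds, with a constant $\Lambda$ that depends only on $n$
and $\mu_1/\mu_2$.
\end{itemize}
Then for all $u_0,u_1\in H^{\infty}$ problem \eqref{eq:ql}--\eqref{eq:data} has
a unique solution $u\in C^2([0,+\infty);H^{\infty})$.
\end{thm}

No smallness, convexity or variational structure is required, the ratio
$\mu_2/\mu_1$ is arbitrary, and the derivatives of $a$ may grow arbitrarily
fast in $p$.

\begin{cor}\label{cor:models}
Let $1/2<\sigma<1$ and $\delta>0$. Each of the following equations, with $g$ and
$P$ smooth, has a unique global smooth solution for all data in $H^{\infty}$:
\begin{enumerate}
\item[(1)] equation \eqref{eq:m1}, if $g$ lies between two positive constants;
\item[(2)] equation \eqref{eq:m2}, if $P'$ lies between two positive constants;
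\item[(3)] $u_{tt}+2\delta A^{\sigma}u_t=\dv(g(|\nabla u|^2)\nabla u)$ with
$d=1$, if $g$ lies between two positive constants and $2rg'(r)/g(r)$ stays in a
compact subset of $\left(-\frac{2s}{n-1+2s},\,2s\right)$.
\end{enumerate}
The same is true for $\sigma=1/2$ if $\delta$ exceeds a constant that does not
depend on the data.
\end{cor}

\subsection{Counterexamples}

\begin{thm}[Blow-up]\label{thm:cex}
Let $M=\R^n$ with $n\ge2$, and let $d=1$. There is $\delta_0>0$ such that the
following holds in each of the cases
\begin{enumerate}
\item[(1)] $0\le\sigma<1/2$ and $\delta>0$;
\item[(2)] $\sigma=1/2$ and $0<\delta\le\delta_0$;
\item[(3)] $1/2<\sigma<1$ and $\delta>0$.
\end{enumerate}
There exist regular $a(t,x,p)$ and $f(t,x)$, with $\mu_1I\le a\le\mu_2I$ for
some positive $\mu_1,\mu_2$, and data $u_0,u_1\in C_c^{\infty}$, such that
$T^*=1$ and $\|u(t)\|+\|u_t(t)\|\to\infty$ as $t\to1$. In cases (1) and (2) the
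matrix $a$ is a multiple of the identity, and $\mu_1,\mu_2$ depend only on $n$.
\end{thm}

Cases (1) and (2) satisfy all the assumptions of Theorem~\ref{thm:glob} except
the one on the damping. Case (3) satisfies all of them except \eqref{hp:pinch}.
It also shows that \eqref{th:lin} fails for general uniformly elliptic matrices.

\section{Heuristics}\label{sec:heur}

This section is not used in the proofs. Take $2\delta=1$ and a scalar
coefficient $c\le\mu$. The function $w=u'+A^{\sigma}u$ solves
\[
w'+cA^sw=cA^su'+f.
\]
The operator on the left has a maximum principle. The difficulty is the term
$cA^su'$, which is not controlled by a H\"older norm of $w$ with a small
exponent.

Drop this term for a moment, and write $w=q*z$ with
$q(t)=t^{\kappa-1}e^{-\mu tA^s}$ and $0<\kappa<1$. Up to a constant, this means
that $z=(\partial_t+\mu A^s)^{\kappa}w$. The equation becomes
\[
\int_0^{\infty}\left[(1-\kappa)t_1^{\kappa-2}z(t)-K(t_1)z(t-t_1)\right]dt_1=f,
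\]
where, with $\gamma=c/\mu$ and $\tau=\mu tA^s$,
\[
K(t)=t^{\kappa-2}\left[(\gamma-\kappa)e^{-\tau}+(1-\gamma)(1+\tau)e^{-\tau}\right].
\]
Because $s\le1/2$, both $e^{-\tau}$ and $(1+\tau)e^{-\tau}$ are averages of the
operators $e^{-rA}$. So if $\kappa<\gamma$ the equation compares $z$ with an
average of its past values, and $z$ should be bounded. The coefficient is never
differentiated, since it enters only through its value at the point where the
equation is read.

The term that we dropped perturbs the weights in these averages. The
perturbation is relatively small, except for very small and very large $r$. We
therefore modify $e^{-\tau}$ slightly, so as to enlarge the weights at both
ends, and then the perturbation can be absorbed.

\section{Proofs of the estimates and of global regularity}\label{sec:proofs}

\subsection{The kernel}

Measure time in units of $t_0$ and replace $A$ by $(2\delta t_0)^{1/\sigma}A$.
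In the matrix setting the latter is a dilation of $x$. The equation keeps its
form, with $2\delta=1$ and with $\mu_1,\mu_2$ replaced by $\theta\mu,\mu$, where
\[
\theta=\mu_1/\mu_2,\qquad \mu=\mu_2\,t_0^{2-1/\sigma}(2\delta)^{-1/\sigma}.
\]
By \eqref{hp:damp} we may assume that $\mu\le1$ is as small as we wish in terms
of $\sigma,\theta,\alpha$, and of $n$ in the matrix setting. We use this
normalization up to the end of the proof of Lemma~\ref{lem:freq}, and we write
$\N_c:=\partial_t^2+A^{\sigma}\partial_t+L_c$.

Let $B=0$ in the scalar setting and $B=n/(2s)$ in the matrix setting, and put
\[
\kappa=\frac{\alpha+\theta}2\in(\alpha,\theta),\qquad
\beta=1-\frac{\kappa}2,\qquad m=3+\frac{2B}{\theta}.
\]
For a parameter $\eta\in(0,1/2]$, to be chosen in Lemma~\ref{lem:pos}, define
\[
\phi(\tau)=e^{-\tau}+\eta\,\phi_1(\tau),\qquad
\phi_1(\tau)=\tau^{\beta}e^{-\tau}-(1+\tau)^{-m},
\]
so that $\phi(0)\ge1/2$. For $0<t\le1$ and $\zeta\in\Sigma$ let
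$\tau=\mu t\zeta^s$ and
\[
q(t,\zeta)=t^{\kappa-1}\phi(\tau),\qquad
G(t,\zeta)=\int_0^te^{-(t-t_1)\zeta^{\sigma}}q(t_1,\zeta)\,dt_1 .
\]
Then $G_t+\zeta^{\sigma}G=q$.

\begin{lemma}\label{lem:G}
Let $\varrho=t|\zeta|^{\sigma}$. With $C$ independent of $\mu$ and $\eta$,
\begin{equation}\label{eq:G}
|G|+t|G_t|\le C\,t^{\kappa}(1+\varrho)^{-1}(1+|\tau|)^{-m},
\qquad |\tau|\le\mu(1+\varrho).
\end{equation}
\end{lemma}

\begin{proof}
The second inequality holds because $s\le\sigma$ and $t\le1$. We have
$|q|+t|q_t|\le Ct^{\kappa-1}(1+|\tau|)^{-m}$. Write $G=I_1+I_2$, with
\[
I_1=\int_0^{t/2}e^{-(t-t_1)\zeta^{\sigma}}q(t_1,\zeta)\,dt_1,\qquad
I_2=\int_0^{t/2}e^{-t_1\zeta^{\sigma}}q(t-t_1,\zeta)\,dt_1 .
\]
Then
\[
G_t=e^{-t\zeta^{\sigma}/2}q(t/2,\zeta)-\zeta^{\sigma}I_1
+\int_0^{t/2}e^{-t_1\zeta^{\sigma}}q_t(t-t_1,\zeta)\,dt_1 .
\]
Since $\int_0^{t/2}|e^{-t_1\zeta^{\sigma}}|\,dt_1\le Ct/(1+\varrho)$, we get
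\[
|G|+t|G_t|\le Ct^{\kappa}\left[(1+\varrho)e^{-\varrho/C}
+(1+\varrho)^{-1}(1+|\tau|)^{-m}\right].
\]
As $|\tau|\le1+\varrho$, the first term is bounded by a multiple of the second.
\end{proof}

The next lemma is the heart of the paper. Its parameters range in the set
\begin{equation}\label{eq:par}
\theta\le\gamma\le1,\qquad |b|\le B,\qquad \gamma-b\ge\theta .
\end{equation}
Integrals from a point to infinity are taken along the ray through that point.

\begin{lemma}[Positivity]\label{lem:pos}
There exist $\eta$ and $\mu_0>0$, depending only on $\sigma,\theta,\alpha,B$,
such that for $\mu\le\mu_0$, $0<t\le1$ and $(\gamma,b)$ as in \eqref{eq:par},
the function
\[
K_{\gamma,b}(t,\zeta):=-q_t(t,\zeta)-\mu\gamma\,\zeta\,G(t,\zeta)
-\mu sb\int_{\zeta}^{\infty}G(t,\zeta_1)\,d\zeta_1
\]
is tame and has a nonnegative kernel.
\end{lemma}

\begin{proof}
Put $R=t^{1-\kappa}G_t$, regarded as a function of $\tau$. Then
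$\zeta^{\sigma}G=t^{\kappa-1}(\phi-R)$ and $\mu s\zeta^{-\sigma}d\zeta=d\tau/t$.
It follows that $t^{2-\kappa}K_{\gamma,b}=\Hh\phi+E$, where
\[
\Hh\phi=(1-\kappa)\phi-\tau\phi'-\gamma\tau\phi-b\int_{\tau}^{\infty}\phi,
\qquad E=\gamma\tau R+b\int_{\tau}^{\infty}R .
\]
A dilation of $\zeta$ does not change the sign of a kernel. We therefore compute
kernels with respect to $\xi=(\mu t)^{1/s}\zeta$, for which $\tau=\xi^s$. Let
$k_0,k_1$ be the kernels of $\Hh(e^{-\tau})$ and $\Hh\phi_1$, and let
\[
\Pi(r)=\min\left\{r^{-1-s\beta},\,r^{-1+s(m-1)}\right\}.
\]
All the estimates below are uniform in $t$, $\mu$, $\gamma$ and $b$.

\emph{The main term.} We have
\[
\Hh(e^{-\tau})=(\gamma-b-\kappa)e^{-\tau}+(1-\gamma)(1+\tau)e^{-\tau}.
\]
The kernel of $e^{-\xi^s}$ is the one-sided stable density $p_s$, which is
continuous and strictly positive on $(0,\infty)$ \cite{Zo}. The positive
function $(1+\xi^s)e^{-\xi^s}$ has derivative $-s\xi^{2s-1}e^{-\xi^s}$. Since
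$2s\le1$, it is completely monotone, and its kernel is nonnegative by
Bernstein's theorem. Hence $k_0\ge(\theta-\kappa)p_s>0$.

\emph{The correction.} Since $1-\kappa-\beta=-\kappa/2$, in the whole sector we
have the two expansions
\[
\Hh\phi_1=\Hh\phi_1(0)-\frac{\kappa}2\tau^{\beta}+O(|\tau|),\qquad
\Hh\phi_1=\Big(\gamma+\frac b{m-1}\Big)\tau^{1-m}+O(|\tau|^{-m}).
\]
By \eqref{eq:ker}, and because $\Gamma(-s\beta)<0$, they give
\begin{align*}
k_1(r)&=\frac{\kappa}{2|\Gamma(-s\beta)|}\,r^{-1-s\beta}+O(r^{-1-s}),\\
k_1(r)&=\frac{\gamma+b/(m-1)}{\Gamma(s(m-1))}\,r^{-1+s(m-1)}+O(r^{-1+sm}).
\end{align*}
The choice of $m$ ensures that $\gamma+b/(m-1)\ge\theta/2$. Using the first
formula for large $r$ and the second for small $r$, we see that $k_1\ge\Pi/C$
outside a fixed compact subinterval of $(0,\infty)$. On that subinterval $k_1$
is bounded and $k_0$ is bounded away from zero. Thus we can fix $\eta$ and
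$c_1>0$ such that $k_0+\eta k_1\ge c_1\Pi$ on $(0,\infty)$.

\emph{The error.} By \eqref{eq:G} we have
$(1+\varrho)^{-1}\le(\mu/|\tau|)^{1-\beta}$, and so
\[
|R|\le C\mu^{1-\beta}|\tau|^{\beta-1}(1+|\tau|)^{-m}.
\]
Consequently $|E-E(0)|\le C\mu^{1-\beta}|\tau|^{\beta}$ and
$|E|\le C\mu^{1-\beta}|\tau|^{1-m}$, where $E(0)=b\int_0^{\infty}R$ is the same
along all rays by Cauchy's theorem. By \eqref{eq:ker},
$|\check E|\le C\mu^{1-\beta}\Pi$, and this is at most $c_1\Pi$ when $\mu$ is
small. The same bounds show that $K_{\gamma,b}$ is tame.
\end{proof}

From now on $\eta$ and $\mu\le\mu_0$ are fixed, and constants may depend on
them. We write $q(t)=q(t,A)$ and $G(t)=G(t,A)$, so that
$G(t)=\int_0^te^{-(t-t_1)A^{\sigma}}q(t_1)\,dt_1$. For admissible $c$ we set
\[
K_c(t):=-q'(t)-L_cG(t).
\]

\begin{lemma}\label{lem:op}
For $0<t\le1$ and admissible $c$ we have
\begin{equation}\label{eq:mass}
\|K_c(t)\|\le(1-\kappa)\phi(0)\,t^{\kappa-2}.
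\end{equation}
Moreover $\|G(t)\|+t\|q(t)\|+t^2\|q'(t)\|\le Ct^{\kappa}$, and
\begin{align}
\|A^{\sigma+s\nu}G(t)\|+t\|A^{s\nu}q'(t)\|&\le C_{\nu}t^{\kappa-1-\nu}
&&(0<\nu\le2),\label{eq:op1}\\
\|A^{\sigma\nu}G'(t)\|&\le C_{\nu}t^{\kappa-1-\nu}&&(0<\nu<1),\label{eq:op2}\\
\|A^{\sigma}G(t)\|+t\|A^{\sigma}G'(t)\|&\le Ct^{\kappa-1}(1+|\log t|).
\label{eq:op3}
\end{align}
\end{lemma}

\begin{proof}
The bounds for $q$ and $q'$ follow from dilation invariance, and imply the bound
for $G$. Estimates \eqref{eq:op1}--\eqref{eq:op3} follow by inserting
\eqref{eq:G} and the pointwise bound for $q_t$ into \eqref{eq:calc}, and
recalling that $m\ge3$. The logarithm comes from the range
$t^{-1/\sigma}\le|\zeta|\le(\mu t)^{-1/s}$.

In the scalar setting $K_c(t)=K_{c/\mu,0}(t,A)$. By Lemma~\ref{lem:pos} its norm
is at most $K_{c/\mu,0}(t,0)=-q_t(t,0)$, which is the right-hand side of
\eqref{eq:mass}.

In the matrix setting let $H_r(y)$ be the heat kernel, and let
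$c_y=cy\cdot y/|y|^2$. A direct computation gives
\[
c:D^2H_r(y)=c_y\,\partial_rH_r(y)-\frac{\tr c-nc_y}{2r}\,H_r(y).
\]
The kernels of $\zeta G$ and $\int_{\zeta}^{\infty}G$ are $\partial_r\check G$
and $\check G/r$. Both are integrable in $r$, and $\|D^2H_r\|_{L^1}=C/r$.
Integrating by parts in $r$ for $y\ne0$, we find that $K_c(t)$ is the
convolution with the integrable function
\[
y\mapsto\int_0^{\infty}\check K_{\gamma(y),b(y)}(t,r)\,H_r(y)\,dr,\qquad
\gamma(y)=\frac{c_y}{\mu},\quad b(y)=\frac{\tr c-nc_y}{2s\mu}.
\]
By \eqref{hp:pinch} these parameters satisfy \eqref{eq:par}, so the function is
nonnegative. Hence the norm of $K_c(t)$ is its value on the constant $1$, which
is again $-q_t(t,0)$.
\end{proof}

\subsection{The maximum principle}

Let $T\le1$. Let $\Sm$ be the space of functions on $(-\infty,T]$ that vanish for
$t\le0$ and are smooth with values in every $D(A^k)$. Its topology is given by
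the seminorms $\|\partial_t^jA^kz\|_{\infty}$. For $z\in\Sm$ we put
$(G*z)(t)=\int_0^1G(t_1)z(t-t_1)\,dt_1$, which belongs to $\Sm$.

\begin{lemma}\label{lem:max}
For every $z\in\Sm$ and every function $c(t,x)$ with admissible values,
\begin{equation}\label{eq:max}
\phi(0)\|z\|_{\infty}\le\|\N_{c(t,x)}(G*z)\|_{\infty}.
\end{equation}
Moreover, the functions $G*z$ are dense in $\Sm$.
\end{lemma}

\begin{proof}
For a constant admissible $c$ and $0<h<1$ define
\[
\Psi_{c,h}z(t)=\phi(0)h^{\kappa-1}z(t)-\int_h^1K_c(t_1)z(t-t_1)\,dt_1 .
\]
Since $(\partial_t+A^{\sigma})(G*z)=q*z$, we have $\N_c(G*z)=q*z'+L_cG*z$.
Integrating by parts on $[h,1]$, and using $z(t-1)=0$, we obtain
\begin{multline*}
\N_c(G*z)(t)-\Psi_{c,h}z(t)
=\int_0^h\left[q(t_1)z'(t-t_1)+G(t_1)L_cz(t-t_1)\right]dt_1\\
+q(h)z(t-h)-\phi(0)h^{\kappa-1}z(t).
\end{multline*}
By \eqref{eq:ker} the kernel of $\phi(\mu h\zeta^s)$ is at most
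$Ch^{\beta}r^{-1-s\beta}$ in modulus. Also
$\|e^{-rA}v-v\|\le C\min\{1,r\}\|v\|_Y$. Hence
$\|q(h)v-\phi(0)h^{\kappa-1}v\|\le Ch^{\kappa-1+\beta}\|v\|_Y$. As
$\kappa-1+\beta=\kappa/2$, we conclude that
\begin{equation}\label{eq:rem}
\|\N_c(G*z)-\Psi_{c,h}z\|_{\infty}
\le Ch^{\kappa/2}\sup_t\left(\|z'(t)\|+\|z(t)\|_Y\right),
\end{equation}
uniformly in $c$.

By \eqref{eq:mass}, $\int_h^1\|K_c(t_1)\|\,dt_1\le\phi(0)(h^{\kappa-1}-1)$. At
each point $(t,x)$ we use this with the constant $c=c(t,x)$, and get
\[
\phi(0)h^{\kappa-1}|z(t,x)|\le|\Psi_{c(t,x),h}z(t,x)|
+\phi(0)(h^{\kappa-1}-1)\|z\|_{\infty}.
\]
Taking the supremum gives
$\phi(0)\|z\|_{\infty}\le\|\Psi_{c(t,x),h}z\|_{\infty}$. Now \eqref{eq:max}
follows from \eqref{eq:rem} as $h\to0$.

For the density we use the constant coefficient $\mu$, for which $L_{\mu}=\mu A$
in both settings. The operator $\Psi_{\mu,h}$ commutes with $\partial_t$ and
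$A$. A Neumann series shows that it is invertible on $\Sm$, and that its inverse
has norm at most $1/\phi(0)$ for each seminorm. Given $u\in\Sm$, let
$z_h=\Psi_{\mu,h}^{-1}\N_{\mu}u$. This family is bounded in $\Sm$, so
\eqref{eq:rem} and its derivatives show that $\N_{\mu}(G*z_h-u)\to0$ in $\Sm$.
Finally, for every $v\in\Sm$, \eqref{eq:max} gives
\[
\phi(0)\|v\|_{\infty}\le\|\N_{\mu}(G*v)\|_{\infty}
=\|G*\N_{\mu}v\|_{\infty}\le C\|\N_{\mu}v\|_{\infty}.
\]
Applying this to $v=\partial_t^jA^k(G*z_h-u)$, we see that $G*z_h\to u$ in $\Sm$.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:lin}}

\emph{Smooth functions.} Let $T\le1$ and $u=G*z$ with $z\in\Sm$. Then
$u'=G'*z=q*z-A^{\sigma}u$. Since $\alpha<\kappa$, estimates \eqref{eq:op1} and
\eqref{eq:op2} with $\nu=\alpha$ bound the supremum in $\|u\|_{\alpha,T}$ by
$C\|z\|_{\infty}$. By Lemma~\ref{lem:op}, both $J=q$ and $J=A^{\sigma}G$ satisfy
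$\|J(t)\|+t\|J'(t)\|\le Ct^{\alpha-1}$, and convolution with such a kernel maps
bounded functions to $\alpha$-H\"older functions of $t$. Therefore
$\|u\|_{\alpha,T}\le C\|z\|_{\infty}$, and Lemma~\ref{lem:max} yields
\begin{equation}\label{eq:smooth}
\|u\|_{\alpha,T}\le C\|\N_{c(t,x)}u\|_{\infty}\qquad\text{for all }u\in\Sm.
\end{equation}

\emph{General functions.} Subtracting $u(0)+tu'(0)$, we may assume that
$u(0)=u'(0)=0$. Then $\|u''(0)\|\le\|f\|_{\infty}$. Extend $u$ by zero for $t<0$,
take smooth probability densities $\chi_j$ supported in $(0,1/j)$, and let
\[
u_j(t)=\iint\chi_j(t_1)\chi_j(r)\,e^{-rA}u(t-t_1)\,dt_1\,dr\in\Sm .
\]
Then $u_j\to u$ and $u_j'\to u'$ in $Y$, uniformly in $t$. Moreover
$\|u_j''-u''\|\to0$ uniformly on $[1/j,T]$, while
$\|u_j''\|\le\|u''(0)\|+o(1)$ on $[0,1/j]$, where the other terms of $\N_cu_j$
are $o(1)$. Hence $\limsup\|\N_{c(t,x)}u_j\|_{\infty}\le\|f\|_{\infty}$, and
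\eqref{th:lin} follows from \eqref{eq:smooth}.

\emph{Long times.} Suppose that \eqref{th:lin} is known up to a time $T_1\ge1$.
Let $\chi(t)$ be smooth, with $\chi=0$ for $t\le T_1-1/2$ and $\chi=1$ for
$t\ge T_1-1/4$. Then
\begin{equation}\label{eq:cut}
\N_c(\chi u)=\chi f+\chi''u+2\chi'u'+\chi'A^{\sigma}u,
\end{equation}
and the last three terms are bounded by $C\|u\|_{\alpha,T_1}$. The estimate on a
unit interval, applied to $\chi u$, extends \eqref{th:lin} up to $T_1+1/2$.
Induction completes the proof.\qed

\subsection{Global regularity}

In the matrix setting, let $X_{\lambda}$ be the closed subspace of functions in
$X$ with spectrum in $\{\lambda/2\le|\xi|\le2\lambda\}$. It is invariant under
all the convolution operators used above. On $X_{\lambda}$, Bernstein's
inequalities \cite[Chapter~2]{BCD} give
$\|A^{\nu}v\|\simeq\lambda^{2\nu}\|v\|$ and $\|D^2v\|\le C\lambda^2\|v\|$. For
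such functions the maximum principle gains two full derivatives.

\begin{lemma}\label{lem:freq}
In the matrix setting of Theorem~\ref{thm:lin}, suppose that $u(0)=u'(0)=0$ and
that $u$ takes values in $X_{\lambda}$. Then, with $C$ independent of
$\lambda>0$,
\[
\lambda^2\|u\|_{\infty}+\lambda^{2\sigma}\|u'\|_{\infty}\le C\|f\|_{\infty}.
\]
\end{lemma}

\begin{proof}
For bounded $\lambda$ this follows from Theorem~\ref{thm:lin}, so let $\lambda$
be large. We use \eqref{eq:op1} with $\nu=1$ for $q'$ and with $\nu=2$ for $G$.
For $v\in X_{\lambda}$ it gives
$\|K_c(t)v\|\le C\lambda^{-2s}t^{\kappa-3}\|v\|$. Thus on $X_{\lambda}$ the
bound \eqref{eq:mass} improves by a factor $1/2$ when
$t\ge t_{\lambda}:=C_0\lambda^{-2s}$, for a suitable $C_0$. For
$h<t_{\lambda}<1$ we obtain
\[
\int_h^1\|K_c(t)\|_{X_{\lambda}\to X_{\lambda}}\,dt
\le\phi(0)\left(h^{\kappa-1}-\tfrac12t_{\lambda}^{\kappa-1}\right).
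\]
If $z\in\Sm$ takes values in $X_{\lambda}$, the proof of \eqref{eq:max} now gives
\[
\lambda^{2s(1-\kappa)}\|z\|_{\infty}\le C\|\N_{c(t,x)}(G*z)\|_{\infty}.
\]
On the other hand, \eqref{eq:op1} with $\nu=\kappa/2$ and with $\nu=1$ gives
\[
\lambda^2\|G*z\|_{\infty}\le C\lambda^{2s}\|z\|_{\infty}\int_0^{\infty}
t^{\kappa-1}\min\left\{(t\lambda^{2s})^{-\kappa/2},(t\lambda^{2s})^{-1}\right\}dt
\le C\lambda^{2s(1-\kappa)}\|z\|_{\infty}.
\]
The approximations $G*z_h$ and $u_j$ preserve $X_{\lambda}$, so
$\lambda^2\|u\|_{\infty}\le C\|f\|_{\infty}$ when $T\le1$. For larger $T$ we
apply this to $\chi u$, since the right-hand side of \eqref{eq:cut} is bounded
by $C\|f\|_{\infty}$ by Theorem~\ref{thm:lin}.

Finally, $(\partial_t+A^{\sigma})u'=f+c:D^2u$ takes values in $X_{\lambda}$ and
is bounded by $C\|f\|_{\infty}$. Since
$\|A^{2\sigma}e^{-tA^{\sigma}}\|\le Ct^{-2}$, the norm of $e^{-tA^{\sigma}}$ on
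$X_{\lambda}$ is at most $C\min\{1,(t\lambda^{2\sigma})^{-2}\}$. Duhamel's
formula gives the bound for $u'$.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:glob}}

Let $\alpha=\mu_1/(2\mu_2)$, let $u$ be the solution given by
Theorem~\ref{thm:loc}, and suppose that $T^*<\infty$. Functions on $\T^n$ are
regarded as periodic functions on $\R^n$. Each component of $u$ solves
\eqref{eq:lin} in the matrix setting, with $c=a(t,x,\D u)$. Below $T<T^*$, and
constants do not depend on $T$.

\emph{First derivatives.} Let $Q(T)=\sup_{t\le T}\|\D u(t)\|$.
Theorem~\ref{thm:lin} and the growth condition on $f$ give
$\|u\|_{\alpha,T}\le C(1+Q(T))$. Since $2(\sigma+s\alpha)\ge1+\alpha$ and
$2\sigma\alpha\ge\alpha$, Bernstein's inequalities yield
\begin{equation}\label{eq:hold}
\sup_{t\le T}\|\D u(t)\|_{C^{\alpha}(M)}\le C(1+Q(T)).
\end{equation}
The same quantity bounds the Lipschitz constant of $u$ and the $\alpha$-H\"older
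constant of $u_t$ with respect to time. By interpolation with \eqref{eq:hold},
it also bounds the H\"older constant of $\nabla u$ in time, with exponent
$\alpha/(1+\alpha)$. Thus, for $h\le1$,
\[
Q(T)\le Q(\max\{T-h,0\})+Ch^{\alpha/2}(1+Q(T)).
\]
Fixing $h$ with $Ch^{\alpha/2}\le1/2$ and iterating, we see that $Q$ is bounded
on $[0,T^*)$. By \eqref{eq:hold}, $c(t,\cdot)$ and $f(t,\cdot,\D u)$ are then
bounded in $C^{\alpha}(M)$.

\emph{Second derivatives.} The function $v=u-u_0-tu_1$ has zero data and solves
\eqref{eq:lin} with a right-hand side $\tilde f$ that is bounded in
$C^{\alpha}(M)$. Let $P_{\lambda}$, with $\lambda=1,2,4,\dots$, be the
Littlewood--Paley projections, and let $S(T)=\sup_{t\le T}\|D^2v(t)\|$. Then
$P_{\lambda}v$ solves \eqref{eq:lin} with right-hand side
\[
P_{\lambda}\tilde f+\left[P_{\lambda}(c:D^2v)-c:P_{\lambda}D^2v\right].
\]
The convolution kernel of $P_{\lambda}$ has mean zero, and its absolute moment
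of order $\alpha$ is $C\lambda^{-\alpha}$. So this expression is bounded by
$C\lambda^{-\alpha}(1+S(T))$, and Lemma~\ref{lem:freq} gives
\begin{equation}\label{eq:sch}
\lambda^2\|P_{\lambda}v(t)\|+\lambda^{2\sigma}\|P_{\lambda}v_t(t)\|
\le C\lambda^{-\alpha}(1+S(T))\qquad(t\le T).
\end{equation}
We sum over $\lambda\ge\lambda_0$ and use the boundedness of $v$ for the lower
frequencies. The result is
$S(T)\le C\lambda_0^2+C\lambda_0^{-\alpha}(1+S(T))$, and choosing $\lambda_0$
large shows that $S$ is bounded.

Since $2\sigma\ge1$, \eqref{eq:sch} now bounds $\nabla u_t$ and $A^{\sigma}u_t$,
and the equation bounds $u_{tt}$. All derivatives of order at most two are
bounded, which contradicts Theorem~\ref{thm:loc}.\qed

\subsubsection*{Proof of Corollary~\ref{cor:models}}

Uniqueness follows from Theorem~\ref{thm:loc}, and smoothness in time follows by
differentiating the equations. Case (1) is immediate. In case (3) we have
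$a=g\,(I+k\,e\otimes e)$, where $e=\nabla u/|\nabla u|$ and $k=2rg'(r)/g(r)$ at
$r=|\nabla u|^2$. The eigenvalues of $(n+2s)a-(\tr a)I$ are among $g\,(2s-k)$
and $g\,(2s+(n-1+2s)k)$, so \eqref{hp:pinch} holds with suitable $\mu_1,\mu_2$.

In case (2), let $\rho^*\in C^{\infty}([0,\infty);H^{\infty})$ solve
$\rho^*_{tt}+2\delta A^{\sigma}\rho^*_t=0$ with the given data.
Theorem~\ref{thm:glob} with $d=n$ provides a global solution of
\[
v_{tt}+2\delta A^{\sigma}v_t=P'(\rho^*+\dv v)\,(\Delta v+\nabla\rho^*),
\qquad v(0)=v_t(0)=0.
\]
Put $\rho=\rho^*+\dv v$, $W_{ij}=\partial_jv_i-\partial_iv_j$ and
$Z=\Delta v-\nabla\dv v$, so that $Z_i=\sum_j\partial_jW_{ij}$ and $\dv Z=0$.
The right-hand side equals $\nabla P(\rho)+P'(\rho)Z$. Testing with $-Z_t$ gives,
on bounded time intervals,
\[
\frac d{dt}\int_M\left(\tfrac14|W_t|^2+\tfrac12P'(\rho)|Z|^2\right)dx
\le C\int_M|Z|^2\,dx .
\]
Hence $Z=0$. Taking the divergence of the equation, we find that $\rho$ solves
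\eqref{eq:m2}.\qed

\section{Blow-up}\label{sec:cex}

We prove Theorem~\ref{thm:cex}. As is customary for counterexamples in
regularity theory, we prescribe a singular function first and then define the
coefficient from it. It is convenient to place the singularity at
$O=(0,0)$ and to work in $\mathcal Q=([-1,0]\times\R^n)\setminus\{O\}$. A
function of $(t,x)$ is \emph{regular} on a set if all its $x$-derivatives are
bounded and Lipschitz in $t$ there.

\head{Reduction to a linear problem}
Suppose that $w$ is smooth on $\mathcal Q$ and has the following properties.
\begin{enumerate}
\item[(i)] Outside each neighborhood of $O$, $w_t$ is bounded together with all
its derivatives. Moreover $\int_{|x|\le1}|w_{tt}|\,dx$ is bounded for $t<0$.
\item[(ii)] $|w|+|w_t|\to\infty$ as $(t,x)\to O$.
\item[(iii)] In a punctured neighborhood of $O$ we have
$w_{tt}+2\delta A^{\sigma}w_t=c:D^2w$, where the symmetric matrix $c$ is locally
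regular and lies between two positive multiples of $I$.
\end{enumerate}
Property (i) implies that $A^{\sigma}w_t$ is locally regular in $\mathcal Q$.
To see this, split $w_t$ with a cutoff supported near $x=0$. At points away from
its support, the singular part is integrated against the smooth kernel
$|x-y|^{-n-2\sigma}$, and it is Lipschitz in $t$ with values in $L^1$.

Using a cutoff, extend $c$ to $\mathcal Q$ so that it equals $I$ far from $O$.
Let $u=\chi w$, where $\chi\in C_c^{\infty}(\R^n)$ equals $1$ near the origin,
and set
\[
f=u_{tt}+2\delta A^{\sigma}u_t-c:D^2u .
\]
Near $O$ we have $f=-2\delta A^{\sigma}((1-\chi)w_t)$. For large $|x|$ we have
$f=2\delta A^{\sigma}(\chi w_t)$, which decays like $|x|^{-n-2\sigma}$ with all
its $x$-derivatives. So $f$ is regular up to $t=0$, including at $O$.

Take $\chi_0\in C_c^{\infty}(\R)$ with $0\le\chi_0\le1=\chi_0(0)$, and define
\[
a(t,x,p)=I+\chi_0\left(|p-\D u(t,x)|^2\right)(c(t,x)-I),\qquad a(O,p)=I.
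\]
By (ii), for $p$ in a bounded set we have $a=I$ near $O$, and hence $a$ is
regular. Extend $a$ and $f$ to $t>0$ as constants in time, and translate time by
$1$. Then $u$ is the solution required by Theorem~\ref{thm:cex}. It remains to
construct $w$.

\head{Cases (1) and (2)}
Let $w=w_1+\ep w_2$, where
\[
w_1=|x|^{1/2}e^{t/|x|},\qquad w_2=\frac{|x|^2-t^2}{(|x|^2+t^2)^{3/4}},
\]
and $w_1=0$ at $x=0$. Both functions are smooth in $\mathcal Q$ and homogeneous
of degree $1/2$ in $(t,x)$. With $\xi=-t/|x|\ge0$ we have
\[
\partial_tw_1=|x|^{-1/2}e^{-\xi},\qquad \partial_t^2w_1=|x|^{-3/2}e^{-\xi},
\]
\[
\Delta w_1=|x|^{-3/2}\left[\tfrac14+\xi^2+(n-2)(\tfrac12+\xi)\right]e^{-\xi}.
\]
These three quantities are positive for $x\ne0$ and vanish at $x=0$. At the
point $(t,x)=(-1,0)$ the corresponding quantities for $w_2$ are $1/2$, $1/4$ and
$7n/2$. By compactness, for small $\ep>0$ the functions $w_t$, $w_{tt}$ and
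$\Delta w$ are positive on the closed unit half-sphere $\{t\le0\}$.

By homogeneity, (ii) holds and $w_{tt}/\Delta w$ lies between two positive
constants. Property (i) holds because $|x|^{-3/2}$ is locally integrable for
$n\ge2$. The function $A^{\sigma}w_t$ is homogeneous of degree $-1/2-2\sigma$
and continuous on the half-sphere. Therefore the scalar coefficient
\[
c:=\frac{w_{tt}+2\delta A^{\sigma}w_t}{\Delta w}
=\frac{w_{tt}}{\Delta w}+O\left(\delta\,|(t,x)|^{1-2\sigma}\right)
\]
satisfies (iii) if $\sigma<1/2$, and also if $\sigma=1/2$ and $\delta$ is small.
Its bounds depend only on $n$.

\head{Case (3): the profile}
We start from the Riesz equilibrium potential of the unit ball,
\[
V_e(x)=C_{n,\sigma}\int_{|y|<1}(1-|y|^2)^{-\sigma}|x-y|^{2\sigma-n}\,dy .
\]
It is continuous, radial, and equal to $1$ for $|x|\le1$ (see \cite{La}). For
$|x|>1$ it is smooth, has negative radial derivative, tends to zero, and
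satisfies $A^{\sigma}V_e=0$.

Let $\Theta$ be smooth, with $\Theta=0$ on $(-\infty,1/2]$, $\Theta''>0$ on
$(1/2,\infty)$ and $\Theta(1)=1$. Let $W=\Theta(V_e)$, and choose $R$ such that
$W=0$ for $|x|\ge R-1$. As in \cite{CC}, for $|x|>1$ we have
\[
A^{\sigma}W(x)=-C\int\frac{\Theta(V_e(y))-\Theta(V_e(x))
-\Theta'(V_e(x))(V_e(y)-V_e(x))}{|x-y|^{n+2\sigma}}\,dy .
\]
The numerator is nonnegative. It is bounded away from zero for $|y|\le1$ if
$V_e(x)\le3/4$, and for $|y|\ge R$ if $V_e(x)\ge3/4$. Hence $A^{\sigma}W\le-c_2$
for $1<|x|\le R+1$, with some $c_2>0$.

We identify radial functions with their profiles. Let $W_h$ be the convolution
of $W$ with a radially nonincreasing mollifier supported in the ball of radius
$h$, and let $r_h=1+2h$. For small $h$:
\begin{itemize}
\item $W_h$ is radially nonincreasing, $W_h'(r_h)<0$, $W_h=1$ for $r\le3/4$, and
$W_h=0$ for $r\ge R$;
\item $A^{\sigma}W_h\le-c_2$ for $r_h\le r\le R$;
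\item $A^{\sigma}W_h\ge c_3$ for $r\le1/2$, with $c_3>0$ independent of $h$,
because $W_h$ attains its maximum there;
\item $\ep_h:=1-W_h(r_h)$ is positive and tends to zero with $h$.
\end{itemize}
Fix a smooth radial function $\psi$ supported in $\{r\le1/2\}$, with
$\psi(0)=1$, $\psi''(0)<0$ and $\psi<1$ for $r>0$. Put
\[
V=W_h-\ep_h\psi,\qquad V_0=V(0)=W_h(r_h),\qquad
U(r)=\int_0^r\frac{V(r_1)-V_0}{r_1}\,dr_1 .
\]
We fix $h$ so small that $V_0>0$ and that $A^{\sigma}V$ is positive for
$r\le1/2$ and negative for $r_h\le r\le R$. Note that $V>V_0$ for $0<r<r_h$, and
$V<V_0$ for $r>r_h$.

The function $U$ is smooth on $\R^n$. The eigenvalues of $D^2U$ are
$e_1=(V-V_0)/r^2$, with multiplicity $n-1\ge1$, and $e_2=V'/r-e_1$. They behave
as follows.
\begin{itemize}
\item For $0\le r\le1/2$ we have $e_1>0$ and $A^{\sigma}V>0$.
\item For $1/2\le r<r_h$ we have $e_1>0>e_2$.
\item For $r_h\le r\le R$ we have $A^{\sigma}V<0$ and $\min\{e_1,e_2\}<0$.
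\item For $r\ge R$ we have $e_2=-e_1=V_0/r^2>0$.
\end{itemize}
Thus at every point $D^2U\ne0$, and either $D^2U$ is indefinite or it has an
eigenvalue with the sign of $A^{\sigma}V$. In both cases the linear equation
\begin{equation}\label{eq:prof}
c_0:D^2U=2\delta A^{\sigma}V
\end{equation}
has a positive definite solution $c_0$ at that point. Since $D^2U\ne0$, this
extends to a smooth positive definite solution nearby. For large $|y|$ we choose
\begin{equation}\label{eq:far}
c_0(y)=I+(n-2)\frac{y\otimes y}{|y|^2}
+2\delta\,(A^{\sigma}V)\frac{D^2U}{|D^2U|^2},
\end{equation}
where $|\cdot|$ is the Frobenius norm. This solves \eqref{eq:prof} because
$e_1+e_2=0$, and its last term is $O(|y|^{2-n-2\sigma})$, which tends to zero. A
partition of unity now gives a smooth solution $c_0$ of \eqref{eq:prof} on
$\R^n$ that lies between two positive multiples of $I$ and equals \eqref{eq:far}
for large $|y|$.

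\head{Case (3): the solution}
For $t<0$ let $\ell(t)=(-2st)^{1/(2s)}$, $y=x/\ell$, and
\[
w(t,x)=U(y)-V_0\log\ell .
\]
For $|y|\ge R$ we have $w=-V_0\log|x|+\text{const}$. So $w$ extends smoothly to
$\mathcal Q$, and $w\to+\infty$ at $O$, which is (ii). Since
$\ell'/\ell=-\ell^{-2s}$, we find
\[
w_t=\ell^{-2s}V(y),\qquad w_{tt}=\ell^{-4s}(2sV+y\cdot\nabla V)(y),
\]
\[
A^{\sigma}w_t=\ell^{-2}(A^{\sigma}V)(y),\qquad D^2w=\ell^{-2}(D^2U)(y).
\]
In particular $\int|w_{tt}|\,dx=C\ell^{\,n-4s}$ is bounded, and (i) holds. Define
\[
c(t,x)=c_0(y)+w_{tt}\,\frac{D^2w}{|D^2w|^2}.
\]
By \eqref{eq:prof}, $c:D^2w=w_{tt}+2\delta A^{\sigma}w_t$. The second term of $c$
vanishes for $|y|\ge R$ and is $O(\ell^{2-4s})$, which tends to zero because
$s<1/2$. Hence $c$ lies between two positive multiples of $I$ for $t$ close to
zero. It is smooth for $t<0$. Near a point $(0,x)$ with $x\ne0$, \eqref{eq:far}
gives
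\[
c=I+(n-2)\frac{x\otimes x}{|x|^2}
+2\delta\,(A^{\sigma}w_t)\frac{D^2w}{|D^2w|^2},
\]
which is regular. This proves (iii) and completes the proof of
Theorem~\ref{thm:cex}.\qed

\end{document}
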